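\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\DeclareMathOperator{\supp}{supp}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\ip{\langle}{\rangle}

\begin{document}

\title[Wave operators on Heisenberg groups]{The sharp range of $L^p$-boundedness for wave operators on Heisenberg groups}
\author{Claude}
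\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of K.~Yajima, the wave operators of $-\Delta+V$ on $\R^d$, $d\ge3$, are bounded on every $L^p$-space if $V$ is sufficiently smooth and decaying and zero energy is regular. We solve the corresponding problem for the sub-Laplacian $L$ on the Heisenberg group $\HH^n$. Let $V\neq0$ be a real test function such that $L+V$ has no positive eigenvalue and zero is neither an eigenvalue nor a resonance. Then the wave operators of $L+V$ are bounded on $L^p$ if and only if
\[
\frac{2n+3}{n+2}<p<\frac{2n+3}{n+1}.
\]
The proof rests on Kato smoothing estimates that are truncated along the rays of the Heisenberg fan, on each of which the free evolution is a translation.
\end{abstract}

\section{Introduction}

Let $L$ be a non-negative self-adjoint operator on $L^2(M)$ with absolutely continuous spectrum, and let $H=L+V$ for a real potential $V$. The \textit{wave operators} are the strong limits
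\[
W_\pm:=\lim_{s\to\pm\infty}e^{isH}e^{-isL}.
\]
When they exist and are complete, they are isometries onto the range of the projection $P_c$ onto the absolutely continuous subspace of $H$, and
\begin{equation}\label{eq:intertwine}
m(H)P_c=W_\pm\,m(L)\,W_\pm^*
\end{equation}
for every bounded Borel function $m$. Thus $L^p$-bounds for $W_\pm$ and $W_\pm^*$ transfer all $L^p$-estimates for functions of $L$ to $H$ at once. The \textit{$L^p$-problem for wave operators} is to determine the exponents $p$ for which such bounds hold.

For the Laplacian on $\R^d$ the answer is classical. K.~Yajima \cite{Ya95} proved boundedness for all $1\le p\le\infty$ when $d\ge3$, the potential is sufficiently smooth and decaying, and zero is neither an eigenvalue nor a resonance. Analogous results for $1<p<\infty$ hold in dimensions one and two \cite{We99,Ya99}. The range of $p$ may shrink when there is an obstruction at zero energy, see \cite{ChMiYa26} and the references there. For long-range potentials, the modified wave operators can be unbounded for every $p\neq2$ \cite{HoTa26}.

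Much less is known for sub-elliptic operators. The basic example is the sub-Laplacian on the Heisenberg group $\HH=\HH^n=\R^{2n}\times\R$. The group law is
\[
(z,u)(z',u')=(z+z',u+u'+\tfrac12[z,z']),
\]
where $[\cdot,\cdot]$ is the standard symplectic form, and
\[
L=-\sum_{j=1}^{2n}X_j^2,\qquad X_j=\partial_{z_j}+\tfrac12[z,e_j]\partial_u .
\]
H.~Bahouri, P.~Gérard and C.-J.~Xu \cite{BaGeXu00} observed that $e^{-isL}$ satisfies no global dispersive estimate. Local dispersive estimates were found by H.~Bahouri and I.~Gallagher \cite{BaGa20}. The closest work on $L+V$ is that of L.~Fanelli, H.~Mizutani, L.~Roncal and N.~M.~Schiavone \cite{FaMiRoSc24}, who proved uniform resolvent estimates, Kato smoothing and spectral stability. Their results concern weighted $L^2$-spaces. We know of no earlier result, positive or negative, on the wave operators of $L+V$ in $L^p$ for $p\neq2$.

In this paper we determine the exact range of $p$ for real potentials $V\in C_c^\infty(\HH)$ under the usual spectral assumption:
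\begin{itemize}
\item[(A)] $H=L+V$ has no positive eigenvalue, and $H\psi=0$ has no nonzero solution that vanishes at infinity.
\end{itemize}
Negative eigenvalues are allowed. Condition (A) holds for small potentials and for repulsive potentials of any size, see the remark after Lemma \ref{lem:tail}. It implies that $W_\pm$ exist and are complete, with $P_c=\mathbf 1_{[0,\infty)}(H)$. Put
\[
p_n:=\frac{2n+3}{n+2},\qquad p_n'=\frac{2n+3}{n+1}.
\]

\begin{theorem}\label{thm:bounded}
Let $V\in C_c^\infty(\HH)$ be real and satisfy \textup{(A)}. If $p_n<p<p_n'$, then $W_\pm$ and $W_\pm^*$ are bounded on $L^p(\HH)$.
\end{theorem}

\begin{theorem}\label{thm:unbounded}
Let $V$ be as in Theorem \ref{thm:bounded}, with $V\neq0$. If $1\le p\le p_n$ or $p_n'\le p\le\infty$, then neither $W_+$ nor $W_-$ is bounded on $L^p(\HH)$.
\end{theorem}

On $\HH^1$, for instance, the range is $5/3<p<5/2$. In contrast to the Euclidean case, the restriction on $p$ is present for every nonzero potential, however small. By \eqref{eq:intertwine} and the identity $m(L)=W_+^*m(H)P_cW_+$, Theorem \ref{thm:bounded} gives
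\[
\norm{m(H)P_c}_{p\to p}\sim\norm{m(L)}_{p\to p},\qquad p_n<p<p_n',
\]
uniformly in $m$. In particular, the sharp wave equation estimates of D.~Müller and A.~Seeger \cite{MuSe15} carry over to $HP_c$ in this range.

The exponent $p_n$ can be explained heuristically as follows. Let $T=-i\partial_u$. The operator $L/T$ has discrete spectrum, and on its eigenspace with eigenvalue $\kappa$, which we call the \textit{level} $\kappa$, the free evolution is translation along the center with speed $\kappa$. The potential scatters an incoming wave from one level into all the others. At energy of size one, the outgoing piece at level $\kappa$ has $L^2$-norm about $|\kappa|^{-1}$ and fills a ball of volume $|\kappa|^{2n+2}$. These pieces drift apart, so the $p$-th powers of their $L^p$-norms eventually add up. The resulting series converges exactly when $p>p_n$.

To prove Theorem \ref{thm:bounded}, we decompose dyadically in both $L$ and $L/T$. Decompositions of this kind are familiar from the theory of spectral multipliers \cite{Mu89,MaMu14}. We use the technique of L.~Niedorf \cite{Ni22}, in which a gain in a truncated restriction type estimate is balanced against the volume of Euclidean boxes whose size depends on the level. Here the gain occurs in a Kato smoothing estimate, and the boxes move with time. The low levels are estimated in $L^p$ of space-time, and the high levels in sums of local $L^2$-norms.

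The plan of the paper is as follows. Section \ref{sec:fan} collects kernel estimates for a single level. Section \ref{sec:smoothing} contains the truncated smoothing estimates, and Section \ref{sec:perturbed} a representation of the wave operators. Both theorems are proved in Section \ref{sec:proofs}.

We close with some notation. We write $x=(z,u)$, $|x|=(|z|^4+16u^2)^{1/4}$, $\delta_rx=(rz,r^2u)$ and $Q=2n+2$. Convolution is given by $f*\Phi(x)=\int f(y)\Phi(y^{-1}x)\,dy$. We put $\ip{t}=1+|t|$. The symbols $\lesssim$ and $\sim$ have their usual meaning, with constants that may depend on $n$, $p$, $V$ and the cutoff functions. The letters $\mu$ and $K$ range over $\{2^j:j\in\Z\}$ and $\{2^j:j\ge0\}$, respectively. Operator-valued integrals are taken in the strong sense, and $L^p$-bounds are proved for functions in $L^2\cap L^p$.

\section{The Heisenberg fan}\label{sec:fan}

Let $\cH^\gamma$ and $\cV^\gamma$, $\gamma\in\R$, be the Hilbert spaces with norms $\norm{(1+L)^{\gamma/2}f}_2$ and $\norm{(1+T^2)^{\gamma/2}f}_2$. Multiplication by a test function is bounded on both. We use the following standard facts, see \cite{Fo75}. Each $X_j$ maps $\cH^{\gamma+1}$ to $\cH^\gamma$, and this inclusion is locally compact. We have $\cH^\gamma\subseteq L^\infty$ for $\gamma>Q/2$. If $w,\tilde w$ are test functions with $\tilde w=1$ near $\supp w$ and $m\ge0$ is an integer, then
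\begin{equation}\label{eq:interior}
\begin{aligned}
\norm{wv}_{\cH^{2m}}&\lesssim\norm{\tilde w(1+L)^mv}_2+\norm{\tilde wv}_2,\\
\norm{w(1+L)^mv}_{\cH^{-2m}}&\lesssim\norm{\tilde wv}_2 .
\end{aligned}
\end{equation}
The same inequalities hold with $\cV$ and $T^2$ in place of $\cH$ and $L$. By Hulanicki's theorem \cite{Hu84}, the convolution kernel of a Schwartz function of $L$ is a Schwartz function, and it depends continuously on the multiplier.

Next we recall the joint spectral decomposition of $L$ and $T$ \cite{St91}. Let $\Sigma=\{\pm(2k+n):k\ge0\}$. There are mutually orthogonal projections $P_\kappa$, $\kappa\in\Sigma$, with sum $1$, which commute with $L$, $T$ and the dilations and satisfy $LP_\kappa=\kappa TP_\kappa$. Hence
\begin{equation}\label{eq:transport}
e^{-isL}P_\kappa f(z,u)=P_\kappa f(z,u-\kappa s).
\end{equation}
For $\phi\in C_c^\infty(0,\infty)$ and $\kappa=\pm(2k+n)$, the operator $\phi(L)P_\kappa$ has the convolution kernel
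\begin{equation}\label{eq:kernel}
\Phi_\kappa(z,u)=(2\pi)^{-n-1}\int_0^\infty\phi(|\kappa|\lambda)\,\ell_k(\lambda|z|^2/2)\,e^{\pm i\lambda u}\lambda^n\,d\lambda .
\end{equation}
Here $\ell_k(r)=L_k^{n-1}(r)e^{-r/2}$, where $L_k^{n-1}$ is the Laguerre polynomial. The estimates below are of a well-known type (cf.\ \cite{Mu89,St91}), and we include their short proofs.

\begin{proposition}\label{prop:level}
The following estimates hold uniformly in $\kappa\in\Sigma$.
\begin{enumerate}
\item For every $N\ge0$,
\[
\norm{\ip{|x|/\kappa}^N\Phi_\kappa}_2\lesssim_N|\kappa|^{-1},\qquad
\norm{\ip{|x|/\kappa}^N\Phi_\kappa}_1\lesssim_N|\kappa|^{n}.
\]
\item $\norm{P_\kappa}_{q\to q}\lesssim_q|\kappa|^n\log(2+|\kappa|)$ for $1<q<\infty$.
\item $|\Phi_\kappa(z,u)|\lesssim|\kappa|^n|z|^{-Q}$.
\item $\int_{|z|\le\varepsilon|\kappa|}|\Phi_\kappa|^2\,dx\lesssim\varepsilon|\kappa|^{-2}$ for $0<\varepsilon<1$.
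\end{enumerate}
\end{proposition}

\begin{proof}
By complex conjugation we may assume $\kappa>0$. Since $\int_0^\infty\ell_k^2r^{n-1}dr\sim\kappa^{n-1}$, Plancherel's theorem in $u$ gives $\norm{\Phi_\kappa}_2\lesssim\kappa^{-1}$. With $\ell_{-1}=0$, we have
\begin{align*}
r\ell_k&=(2k+n)\ell_k-(k+1)\ell_{k+1}-(k+n-1)\ell_{k-1},\\
2r\ell_k'&=-n\ell_k+(k+1)\ell_{k+1}-(k+n-1)\ell_{k-1}.
\end{align*}
In \eqref{eq:kernel} we have $\lambda\sim1/\kappa$. So multiplication by $|z|^2$, or by $u$ followed by an integration by parts, produces $O(\kappa^2)$ times a bounded number of integrals of the same form, with $k$ shifted by at most one. Iterating proves the first estimate in (1). The second follows by the Cauchy--Schwarz inequality, since $Q/2-1=n$.

For (2), choose $\phi$ with $\sum_\mu\phi(E/\mu^2)=1$ for $E>0$. Then $P_\kappa$ has the kernel $\sum_\mu\mu^Q\Phi_\kappa\circ\delta_\mu$. We have $\Phi_\kappa=\tilde\Phi*\Phi_\kappa=\Phi_\kappa*\tilde\Phi$ for a fixed Schwartz function $\tilde\Phi$. Thus a left or right translation by $y$ changes $\Phi_\kappa$ by $O(\kappa^n|y|)$ in $L^1$. Together with (1), this gives Hörmander's integral condition with the constant
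\[
C\kappa^n\sup_y\sum_\mu\min\{\mu|y|,1,\kappa/(\mu|y|)\}\lesssim\kappa^n\log(2+\kappa),
\]
and Calderón--Zygmund theory applies.

For (3), let $z\ne0$ and $\zeta=|z|^2/4-iu$. The generating function of the Laguerre polynomials yields
\[
\sum_{k\ge0}r^k\int_0^\infty\ell_k(\lambda|z|^2/2)e^{i\lambda u}\lambda^n\,d\lambda=n!\,(1-r)(\zeta+r\bar\zeta)^{-n-1},\qquad|r|<1.
\]
The coefficient of $r^k$ is $O(\kappa^n|z|^{-Q})$. We obtain $\Phi_\kappa$ from it by convolution in $u$ with a function whose $L^1$-norm does not depend on $\kappa$.

Finally, $\ell_k(r)^2r^{n-1}\lesssim\kappa^{n-1}(\kappa r)^{-1/2}$ for $0<r\le\kappa$ by \cite[Lemma 1.5.3]{Th93}. The region in (4) corresponds to $r\lesssim\varepsilon^2\kappa$. Hence Plancherel's theorem gives (4) for small $\varepsilon$, and the remaining case follows from (1).
\end{proof}

\section{Truncated smoothing estimates}\label{sec:smoothing}

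Fix a real $\phi\in C_c^\infty(1/4,4)$ with $\sum_\mu\phi(E/\mu^2)=1$ for $E>0$, and put
\[
P^K=\sum_{K\le|\kappa|<2K}P_\kappa,\qquad\Pi_{\mu,K}=\phi(L/\mu^2)P^K,\qquad\lambda=\mu^2/K.
\]
Then $\sum\Pi_{\mu,K}=1$ strongly on $L^2$, and $|T|\sim\lambda$ on the range of $\Pi_{\mu,K}$. The kernel of $\phi(L/\mu^2)P_\kappa$ is $\Phi_{\mu,\kappa}=\mu^Q\Phi_\kappa\circ\delta_\mu$. For a real $w\in C_c^\infty(\HH)$, let
\[
\cO f(s):=we^{-isL}f,\qquad s\in\R.
\]
The results of this section hold for every such $w$.

The unitary dilations $U_tf=e^{tQ/2}f\circ\delta_{e^t}$ have the generator
\[
D=\mathcal E+Q/2,\qquad\mathcal E=\sum_jz_jX_j+2u\partial_u .
\]
Since $LU_t=e^{2t}U_tL$, we have
\begin{equation}\label{eq:commutator}
2\ip{Lm'(L)g,g'}=\ip{m(L)Dg,g'}+\ip{m(L)g,Dg'}
\end{equation}
for $g,g'$ in the domain of $D$ and all $m\in C^1(0,\infty)$ with $m$ and $Em'(E)$ bounded. Let $\rho_g$ denote the density of the spectral measure of $g$ with respect to $L$. Taking for $m$ a primitive of a bump function in \eqref{eq:commutator}, we get
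\begin{equation}\label{eq:density}
E\rho_g(E)\le\norm g_2\norm{Dg}_2 .
\end{equation}

\begin{lemma}\label{lem:kato}
The operator $\cO\Pi_{\mu,K}:L^2(\HH)\to L^2(\R\times\HH)$ has norm $O(a)$, where
\[
a^2=\begin{cases}
\mu^{2n}/K&\text{if }\mu\le1,\\
1/K&\text{if }\mu>1,\ K\le\mu,\\
1/\mu&\text{if }\mu>1,\ \mu\le K\le\mu^2,\\
\mu/K&\text{if }\mu>1,\ K\ge\mu^2.
\end{cases}
\]
\end{lemma}

\begin{proof}
Write $\Pi=\Pi_{\mu,K}$ and $b^2=\min\{1,\lambda\}\min\{1,\mu^{2n}\}$. For every test function $w$,
\[
\norm{w\Pi}_{2\to2}\lesssim b,\qquad\norm{wX_j\Pi}_{2\to2}\lesssim b\mu,\qquad\norm{wT\Pi}_{2\to2}\lesssim b\lambda .
\]
For $\mu>1$, this follows from the spectral theorem and Bernstein's inequality in $u$. For $\mu\le1$, it follows from $\norm\Pi_{2\to\infty}^2\lesssim\mu^Q/K=b^2$, a consequence of Proposition \ref{prop:level}~(1), and from Hulanicki's theorem.

The commutator $[D,\Pi]$ has the same form as $\Pi$, with another function $\phi$. Taking adjoints, we see that $g=\Pi wh$ satisfies $\norm g_2\lesssim b\norm h_2$ and $\norm{Dg}_2\lesssim b(1+\mu+\lambda)\norm h_2$. By \eqref{eq:density},
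\[
\norm{\rho_g}_\infty\lesssim b^2(1+\mu+\lambda)\mu^{-2}\norm h_2^2\sim a^2\norm h_2^2 .
\]
By Kato's criterion \cite[Theorem XIII.25]{ReSi78}, $\norm{\cO\Pi}^2$ equals $2\pi$ times the supremum of $\norm{\rho_{\Pi wh}}_\infty$ over $\norm h_2=1$.
\end{proof}

For a Hilbert space $\mathcal G$, let $\cX_q(\mathcal G)$ be the space of functions $F:\R\to\mathcal G$ for which $(\norm F_{L^2([j,j+1];\mathcal G)})_{j\in\Z}$ lies in $\ell^q$. Translations are uniformly bounded on these spaces. In the rest of this section, let $p_n<p<2$ and
\[
\theta=\frac1p-\frac12,\qquad\varepsilon_0=\frac12-(Q+1)\theta .
\]
The condition $p>p_n$ says precisely that $\varepsilon_0>0$.

\begin{proposition}\label{prop:amalgam}
Let $R=1+K/\mu$, $\varepsilon=\varepsilon_0/4$, and
\[
\alpha_p(\mu,K)=a^{1-2\theta}(\mu^{2n}\ip\lambda)^\theta,\qquad
\alpha_{p'}(\mu,K)=K^{\varepsilon}a\,(K^2R^{2n}\ip{1/\lambda})^\theta .
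\]
Then, for $q\in\{p,p'\}$ and every $\gamma\in\R$,
\[
\norm{\cO\Pi_{\mu,K}}_{L^q\to\cX_q(\cH^\gamma)}\lesssim\ip\mu^\gamma\alpha_q,\qquad
\norm{\cO\Pi_{\mu,K}}_{L^q\to\cX_q(\cV^\gamma)}\lesssim\ip\lambda^\gamma\alpha_q .
\]
\end{proposition}

\begin{proof}
Write $\Pi=\Pi_{\mu,K}$, and note that $R^2+K\lesssim K\ip{1/\lambda}$. We first treat $\gamma=0$. By Lemma \ref{lem:kato} and interpolation, it suffices to show
\begin{align}
\norm{\cO\Pi}_{L^1\to\cX_1(L^2)}&\lesssim(\mu^{2n}\ip\lambda)^{1/2},\label{eq:L1}\\
\norm{\cO\Pi}_{L^\infty\to\cX_\infty(L^2)}&\lesssim_{\varepsilon'}K^{Q\varepsilon'}a\,(K^2R^{2n}\ip{1/\lambda})^{1/2}\quad\text{for all }\varepsilon'>0.\label{eq:Linf}
\end{align}

For \eqref{eq:L1}, fix $y=(z',u')$ and $\kappa$, and let $v(x)=\Phi_{\mu,\kappa}(y^{-1}x)$. By \eqref{eq:transport},
\[
\norm{\cO v}_{L^2([j,j+1]\times\HH)}\lesssim K^{-1/2}\norm v_{L^2(Z_j)},\qquad Z_j=\{|z|\le C,\ |u+\kappa j|\le CK\}.
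\]
The sets $Z_j$ have bounded overlap. On $Z_j$ we have $|u-u'|\lesssim1+|y^{-1}x|^2$, and therefore
\[
\ip[\Big]{\frac{u'+\kappa j}{R^2+K}}\lesssim\ip{\mu|y^{-1}x|/K}^2 .
\]
The Cauchy--Schwarz inequality in $j$ and Proposition \ref{prop:level}~(1) now give
\[
\sum_j\norm v_{L^2(Z_j)}\lesssim\ip{1/\lambda}^{1/2}\mu^{Q/2}K^{-1}.
\]
Summing over the $O(K)$ levels and integrating in $y$ yields \eqref{eq:L1}.

For \eqref{eq:Linf}, fix $j$ and let $\norm f_\infty\le1$. Put
\[
\Omega=\bigcup_{K\le|\kappa|<2K}\{|z'|\le CK^{\varepsilon'}R,\ |u'+\kappa j|\le CK^{2\varepsilon'}(R^2+K)\}.
\]
By Lemma \ref{lem:kato}, the contribution of $f\mathbf 1_\Omega$ to the norm on $[j,j+1]$ is $O(a|\Omega|^{1/2})$, which is admissible. If $C$ is large, then $y\notin\Omega$, $(z,u)\in\supp w$ and $s\in[j,j+1]$ imply $|y^{-1}(z,u-\kappa s)|\ge K^{\varepsilon'}R$. By \eqref{eq:transport} and Proposition \ref{prop:level}~(1), the contribution of $f\mathbf 1_{\HH\setminus\Omega}$ is $O(K^{n+1-N\varepsilon'})$ for every $N$. This is also admissible, because $aKR^n\gtrsim1$.

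Now let $m\in\Z$. We have $(1+L)^m\Pi=\Pi A$ and $(1+T^2)^m\Pi=\Pi A'$, where $A$ and $A'$ are obtained by smoothly cutting off these powers to $L\sim\mu^2$ and $|T|\sim\lambda$. Their norms on $L^q$ are $O(\ip\mu^{2m})$ and $O(\ip\lambda^{2m})$. Thus \eqref{eq:interior} and the case $\gamma=0$, applied to $\tilde w$, give the claim for $\gamma=2m$. The other values of $\gamma$ follow by Hölder's inequality.
\end{proof}

For $0<\beta\le1$, we separate low and high levels by
\[
\Pi^\lo_\beta=\sum_{K<\mu^\beta}\Pi_{\mu,K},\qquad\Pi_\beta^\hi=\sum_{K\ge\mu^\beta}\Pi_{\mu,K}.
\]

\begin{proposition}\label{prop:global}
Let $2(Q+1)\theta<\beta\le1$. Then the following statements hold.
\begin{enumerate}
\item The sums $\sum_{K\ge\mu^\beta}\ip\mu^\theta\alpha_p(\mu,K)$ and $\sum_{\mu,K}\ip\mu^{-\theta}\alpha_{p'}(\mu,K)$ are finite. In particular, the operators
\[
\cO\Pi_\beta^\hi:L^p\to\cX_p(\cH^\theta),\qquad\cO,\ \cO\Pi^\hi_\beta:L^{p'}\to\cX_{p'}(\cH^{-\theta})
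\]
are bounded.
\item $\cO\Pi_\beta^\lo:L^q(\HH)\to L^q(\R\times\HH)$ is bounded for $q\in\{p,p'\}$.
\item $\cO:L^p(\HH)\to L^p(\R\times\HH)$ is bounded.
\end{enumerate}
\end{proposition}

\begin{proof}
Inserting the value of $a$, we obtain the following bounds, up to constants:
\[
\begin{array}{l|l|l}
&\ip\mu^\theta\alpha_p&K^{-\varepsilon}\ip\mu^{-\theta}\alpha_{p'}\\ \hline
\mu\le1&\mu^nK^{-1/2+\theta}&\mu^{n-Q\theta}K^{-\varepsilon_0}\\
\mu>1,\ K\le\mu&K^{-1/2}\mu^{(Q+1)\theta}&K^{-1/2+2\theta}\mu^{-\theta}\\
\mu>1,\ \mu\le K\le\mu^2&\mu^{-\varepsilon_0}&\mu^{-\varepsilon_0}\\
\mu>1,\ K\ge\mu^2&(\mu/K)^{1/2-\theta}\mu^{(Q-1)\theta}&(\mu/K)^{\varepsilon_0}
\end{array}
\]
The entries in the last two rows are $O(K^{-\varepsilon_0/2})$. Since $Q\theta<1/2$ and $\beta>2(Q+1)\theta$, statement (1) follows.

For (2), write $\Pi^\lo_\beta=\sum_Km_K(L)P^K$, where $m_K(E)=\sum_{\mu^\beta>K}\phi(E/\mu^2)$. The Fourier transform of $\cO\Pi_{\mu,K}f$ in $s$ is supported where the frequency has size $\mu^2$. Lemma \ref{lem:kato} and almost orthogonality therefore give
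\[
\norm{\cO m_K(L)P^K}_{2\to2}\lesssim K^{-1/2}.
\]
On the other hand, let $1<r<\infty$. By \eqref{eq:transport} and Fubini's theorem, $\norm{\cO P_\kappa f}_{L^r(\R\times\HH)}\lesssim\norm{P_\kappa f}_r$. The operators $m_K(L)$ are uniformly bounded on $L^r$ by Hulanicki's theorem and homogeneity. Proposition \ref{prop:level}~(2) thus yields
\[
\norm{\cO m_K(L)P^K}_{r\to r}\lesssim_rK^{n+1}\log(2+K).
\]
We interpolate, with $r$ close to $1$ or to $\infty$. The resulting exponent of $K$ is arbitrarily close to $-\frac12(1-2\theta)+2\theta(n+1)=-\varepsilon_0$, so we may sum over $K$.

Finally, (3) follows from (1), (2) and Hölder's inequality, since $p<2$ and $w$ has compact support.
\end{proof}

\section{The perturbed propagator}\label{sec:perturbed}

From now on, assume that $w=1$ on $\supp V$, and let $B$ be an open ball about the origin that contains $\supp w$. The group $e^{i\sigma L}$ is unitary on $\cH^\gamma$ and $\cV^\gamma$. By the Dyson series, $e^{i\sigma H}$ is bounded on these spaces, locally uniformly in $\sigma$.

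We first show that singularities leave $B$ in finite time. For $V=0$, this is contained in \cite{BaGa20}.

\begin{lemma}\label{lem:escape}
There is $\sigma_0>0$ such that, for all $\sigma\ge\sigma_0$ and all complex-valued $V\in C_c^\infty(\HH)$, the integral kernel $k$ of $e^{i\sigma(L+V)}$ is smooth on $B\times B$. The bounds on its derivatives are locally uniform in $\sigma$, and uniform for $V$ in bounded subsets of $C_c^\infty(\HH)$.
\end{lemma}

\begin{proof}
We differentiate the identity
\[
U_{-t}e^{i\sigma(L+V)}U_t=\exp\big(i\sigma e^{2t}(L+e^{-2t}V\circ\delta_{e^{-t}})\big)
\]
at $t=0$. Since $H_xk=H_yk$, this gives
\begin{equation}\label{eq:kernel-equation}
\big(\sigma(H_x+H_y)-i(D_x+D_y)\big)k=-i\dot k .
\end{equation}
Here $\dot k$ is the derivative at $\zeta=0$ of the kernel that belongs to the potential $V+\zeta(2V+\mathcal EV)$.

Let $\Lambda=1+L_x+L_y$, and let $\mathbf H^\gamma$, $\gamma\in\Z$, be the Sobolev spaces on $\HH\times\HH$ with norms $\norm{\Lambda^{\gamma/2}v}_2$. Choose a test function $\omega$ that equals $1$ on $B\times B$. With $x=(z,u)$ and $y=(z',u')$, put
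\[
\mathbf C=2\omega\,(uT_x+u'T_y)\Lambda^{-1}.
\]
This operator is bounded on every $\mathbf H^\gamma$. Let $\sigma_0$ be twice the largest of its norms on $\mathbf H^0$, $\mathbf H^1$ and $\mathbf H^2$. The operators $T_x,T_y$ commute with $\Lambda$, and the commutator of $\Lambda$ with a test function is a horizontal operator of order one. Hence $\Lambda^m\mathbf C\Lambda^{-m}-\mathbf C$ maps $\mathbf H^\gamma$ to $\mathbf H^{\gamma+1}$ for all $m,\gamma\in\Z$.

We show by induction on $\gamma$ that $k\in\mathbf H^\gamma_{\mathrm{loc}}(B\times B)$ for all $V$, with the stated uniformity. This holds for some negative $\gamma$, because $k$ is the kernel of a bounded operator on $L^2$. Suppose that it holds for $\gamma$. The kernel depends holomorphically on $\zeta$, so Cauchy's formula gives $\dot k\in\mathbf H^\gamma_{\mathrm{loc}}(B\times B)$ as well. Let $v=\eta k$ with $\eta\in C_c^\infty(B\times B)$. By \eqref{eq:kernel-equation},
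\[
(\sigma+\mathbf C)\Lambda v\in\mathbf H^{\gamma-1}.
\]
Write $\gamma-2=2m+j$ with $j\in\{0,1\}$. Then $h=\Lambda^{m+1}v$ lies in $\mathbf H^j$, and the commutator property shows that $(\sigma+\mathbf C)h\in\mathbf H^{j+1}$. Since $\sigma+\mathbf C$ is invertible on both spaces, $h\in\mathbf H^{j+1}$. Thus $v\in\mathbf H^{\gamma+1}$, with uniform bounds.
\end{proof}

Now let $V$ be real again. For $\sigma\ge0$, define
\[
G_0(\sigma)=we^{i\sigma L}w,\qquad G(\sigma)=we^{i\sigma H}w,
\]
and let both vanish for $\sigma<0$. Choose a real $\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[0,\sigma_0]$, and put $G_1=\chi G$ and $G_2=G-G_1$. We write $\hat G(\zeta)=\int e^{-i\sigma\zeta}G(\sigma)\,d\sigma$, so that $\hat G(\zeta)=iw(H-\zeta)^{-1}w$ for $\operatorname{Im}\zeta<0$. Let $N=2Q$, and let $\mathcal B$ be the space of bounded operators $\cH^{-N}\to\cH^N$.

The next proof combines B.~R.~Vainberg's cutoff argument \cite{Va89} with an operator-valued Wiener lemma, as used by M.~Beceanu and M.~Goldberg \cite{BeGo12}.

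\begin{lemma}\label{lem:tail}
Assume \textup{(A)}. As a function with values in the bounded operators on $L^2$, $\hat G$ extends to a bounded continuous function on $\{\operatorname{Re}\zeta\ge0,\ -1\le\operatorname{Im}\zeta\le0\}$. Moreover, there is $\Gamma\in L^1(\R;\mathcal B)$ with
\[
\hat G(E)=\hat G_1(E)+\hat\Gamma(E)\quad\text{for all }E\ge0.
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem:escape} for $V=0$ and homogeneity give
\begin{equation}\label{eq:free-decay}
\norm{G_0(\sigma)}_{\mathcal B}\lesssim\sigma^{-n-1}\quad\text{for }\sigma\ge\sigma_0 .
\end{equation}
Hence $\hat G_0$ is bounded and norm continuous on the closed lower half-plane, both on $L^2$ and on $\cH^N$. Its values are compact, since this is so in the open half-plane. Let
\[
M(\zeta)=1-i\hat G_0(\zeta)V=1+w(L-\zeta)^{-1}V .
\]
For $\operatorname{Im}\zeta<0$, the resolvent identity gives $M^{-1}=1+i\hat GV$.

We claim that $M(E)$ is also invertible on $\cH^N$ for $E\ge0$. By the Fredholm alternative, it suffices to prove injectivity. Suppose that $M(E)h=0$, and let $g=Vh$ and $\psi=-(L-E+i0)^{-1}g$. This limit exists in $L^2_{\mathrm{loc}}$, since $w$ is arbitrary in \eqref{eq:free-decay}. Then $h=w\psi$ and $H\psi=E\psi$. By hypoellipticity, $g=V\psi$ is a test function.

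If $E=0$, then $-\psi$ is the convolution of $g$ with the fundamental solution $c|x|^{2-Q}$ of $L$, so $\psi$ vanishes at infinity. If $E>0$, then $\rho_g(E)=0$, because $\ip{\psi,g}$ is real. Iterating \eqref{eq:commutator} with $m(L)=L^{it}$ shows that $\ip{L^{it}g,g}$ decays rapidly in $t$. Thus $\rho_g$ is smooth on $(0,\infty)$. Being non-negative, it vanishes to second order at $E$, and so $\psi\in L^2$. In both cases (A) gives $\psi=0$, which proves the claim.

By Duhamel's formula, $G=G_0+iG_0*VG$. Therefore
\[
\cR:=G_2-iG_0*VG_2=G_0-G_1+iG_0*VG_1 .
\]
The first expression and Lemma \ref{lem:escape} show that $\cR$ is continuous with values in $\mathcal B$. The second expression and \eqref{eq:free-decay} show that $\cR\in L^1(\R;\mathcal B)$. For $\operatorname{Im}\zeta<0$, we have $\hat G_2=M^{-1}\hat\cR=(1+i\hat G_1V+i\hat G_2V)\hat\cR$. Hence
\begin{equation}\label{eq:two-formulas}
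\hat G_2=M^{-1}\hat\cR,\qquad\hat G_2=(1+i\hat G_1V)\hat\cR\,(1-iV\hat\cR)^{-1}.
\end{equation}
The last inverse exists on $\cH^{-N}$ for large $\operatorname{Re}\zeta$, by the Riemann--Lebesgue lemma. These two formulas give the first assertion.

Let $\mathcal W$ denote the space of Fourier transforms of integrable operator-valued functions, with the $L^1$-norm. Take $\eta\in C_c^\infty(\R)$ with $\eta=1$ near $0$. By dominated convergence and approximation of the identity, the functions
\[
\eta((E-E_0)/t)\,(M(E)-M(E_0))\quad\text{and}\quad(1-\eta(tE))\,\hat\cR(E)
\]
tend to $0$ in $\mathcal W$ as $t\to0$, for every $E_0\ge0$. We may thus expand the inverses in \eqref{eq:two-formulas} in Neumann series. This shows that near every point of $[0,\infty]$ the function $\hat G_2$ agrees with the Fourier transform of an element of $L^1(\R;\mathcal B)$. A finite partition of unity produces $\Gamma$.
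\end{proof}

\begin{remark}
A solution $\psi$ that violates (A) satisfies $\psi=-(L-E+i0)^{-1}V\psi$ for some $E\ge0$; for $E=0$ this follows from the maximum principle. Hence $M(E)w\psi=0$. Since $\hat G_0$ is bounded, (A) holds whenever $V$ has sufficiently small supremum norm among the potentials with a given support. It also holds if $V\ge0$ and $\mathcal EV\le0$, by the virial theorem and the maximum principle.
\end{remark}

By \eqref{eq:free-decay} and Lemma \ref{lem:tail}, the functions $w(L-\zeta)^{-1}w$ and $w(H-\zeta)^{-1}w$ are bounded near $[0,\infty)$. Kato's theory of smooth perturbations (\cite{Ka66}, \cite[Theorems XIII.30 and XIII.31]{ReSi78}) therefore applies. It shows that $W_\pm$ exist and are isometries onto the range of $P_c=\mathbf 1_{[0,\infty)}(H)$. It also shows that $\cO$ and $f\mapsto we^{-isH}P_cf$ are bounded from $L^2(\HH)$ to $L^2(\R\times\HH)$. The scattering operator $S=W_+^*W_-$ commutes with $L$.

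\begin{proposition}\label{prop:representation}
Assume \textup{(A)}, and let $\cT=\cT_1+\cT_2$, where
\begin{align*}
\cT_1F(s)&=VF(s)+i\int_0^\infty\chi(\sigma)Ve^{i\sigma H}VF(s+\sigma)\,d\sigma,\\
\cT_2F(s)&=i\int_\R V\Gamma(\sigma)VF(s+\sigma)\,d\sigma .
\end{align*}
Then, for all $f,g\in L^2(\HH)$,
\begin{align}
\ip{(W_+-1)f,g}&=i\int_0^\infty\ip{\cT\cO f(s),\cO g(s)}\,ds,\label{eq:W}\\
\ip{(S-1)f,g}&=-i\int_\R\ip{Ve^{-isH}W_-f,\cO g(s)}\,ds.\label{eq:S}
\end{align}
\end{proposition}

\begin{proof}
The function $\ip{e^{-isH}W_\pm f,e^{-isL}g}$ has the derivative $-i\ip{Ve^{-isH}W_\pm f,\cO g(s)}$. Integrating over $\R$ gives \eqref{eq:S}. Integrating over $(0,\infty)$ gives \eqref{eq:W}, once we know that $Ve^{-isH}W_+f=\cT F(s)$ for $F=\cO f$.

To see this, we use $e^{-isH}W_+=W_+e^{-isL}$ and write $W_+$ as an Abel limit:
\[
Ve^{-isH}W_+f=VF(s)+i\lim_{t\downarrow0}\int_0^\infty e^{-t\sigma}VG(\sigma)VF(s+\sigma)\,d\sigma .
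\]
The function $F\in L^2(\R\times\HH)$ is a superposition of the modes $e^{-isE}$ with $E\ge0$. On these, the integral acts as the multiplier $V\hat G(E-it)V$. The claim follows from Lemma \ref{lem:tail} and Plancherel's theorem.
\end{proof}

\section{Proofs of Theorem \ref{thm:bounded} and Theorem \ref{thm:unbounded}}\label{sec:proofs}

We reduce the two theorems to the following two propositions. In the second one, $\Delta$ is the Laplacian on $\R^{2n}$, and functions of $z$ are regarded as functions on $\HH$.

\begin{proposition}\label{prop:bilinear}
Let $p_n<p<2$, and let $\cS_1,\cS_2$ be bounded operators on $L^2(\R\times\HH)$. Suppose that $\cS_1$ is bounded on $L^p(\R\times\HH)$, and on $\cX_p(\cH^\gamma)$ and $\cX_p(\cV^\gamma)$ for all $\gamma\in\R$. Suppose that $\cS_2$ is bounded from $\cX_p(\cH^{-N})$ to $\cX_p(\cH^N)$. Then
\[
|\ip{(\cS_1+\cS_2)\cO f,\cO g}|\lesssim\norm f_p\norm g_{p'} .
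\]
\end{proposition}

\begin{proposition}\label{prop:transparent}
Assume \textup{(A)}, and suppose that $W_-$ or $W_+^*$ is bounded on $L^{p_n}$. Then
\begin{equation}\label{eq:transparent}
\int_\R\ip{Ve^{-isH}P_c\psi,e^{is\Delta}\varphi_0}\,ds=0
\end{equation}
for all $\psi\in L^2(\HH)$ and all $\varphi_0$ with $\hat\varphi_0\in C_c^\infty(\R^{2n}\setminus\{0\})$.
\end{proposition}

Note that $W_-f=\overline{W_+\bar f}$, so $W_+$ and $W_-$ have the same mapping properties.

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
By duality, it suffices to bound $W_+$ and $W_+^*$ on $L^p$ for $p_n<p<2$. Let $\mathbf 1_+$ denote multiplication by the indicator function of $\{s>0\}$. In view of \eqref{eq:W}, we apply Proposition \ref{prop:bilinear} to $\cS_j=\mathbf 1_+\cT_j$ and to $\cS_j=\cT_j^*\mathbf 1_+$. The required bounds on the spaces $\cX_p$ follow from Minkowski's inequality. It remains to bound $\cT_1$ and $\cT_1^*$ on $L^p(\R\times\HH)$.

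For $h\in L^2\cap L^p$, let $y(\sigma)=\norm{we^{i\sigma H}h}_p$, which is a bounded function since $p<2$. Duhamel's formula, Minkowski's inequality and Proposition \ref{prop:global}~(3) give
\[
\norm y_{L^p(0,t)}\le C\norm h_p+C\norm y_{L^1(0,t)},\qquad t>0 .
\]
We have $\norm y_{L^1(0,t+\tau)}\le t^{1/p'}\norm y_{L^p(0,t)}+\tau^{1/p'}\norm y_{L^p(0,t+\tau)}$. Fixing $\tau$ with $C\tau^{1/p'}\le1/2$ and iterating, we get $\norm y_{L^p(0,t)}\lesssim_t\norm h_p$. If $\supp\chi\subseteq[-t,t]$, then Hölder's inequality and Fubini's theorem yield
\[
\norm{\cT_1F-VF}_p^p\lesssim\int_\R\int_0^t\norm{we^{i\sigma H}VF(s)}_p^p\,d\sigma\,ds\lesssim\norm F_p^p .
\]
The same argument with time reversed applies to $\cT_1^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unbounded}]
Suppose that $W_\pm$ is bounded for one of the stated exponents. By interpolation with $L^2$ and duality, Proposition \ref{prop:transparent} applies. We deduce that $V=0$ by a high-velocity limit in the manner of V.~Enss and R.~Weder \cite{EnWe95}.

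Let $e\in\R^{2n}$ be a unit vector, $v\in C_c^\infty(\HH)$ and $\hat b\in C_c^\infty(\R^{2n})$. For large $\tau$, we insert
\[
\psi=e^{i\tau e\cdot z}v,\qquad\varphi_0=e^{i\tau e\cdot z}b
\]
in \eqref{eq:transparent} and substitute $s=t/\tau$. We have
\[
e^{is\Delta}\varphi_0(z)=e^{i\tau e\cdot z-is\tau^2}(e^{is\Delta}b)(z-2te).
\]
By non-stationary phase, this is $O(\ip t^{-2})$ on $\supp V$, uniformly for large $\tau$. Put $v_t(x)=v(x\cdot(-2te,0))$. Then
\[
(i\partial_s-H)\big(e^{i\tau e\cdot z-is\tau^2}v_{\tau s}\big)=-e^{i\tau e\cdot z-is\tau^2}Hv_{\tau s}.
\]
So $e^{-isH}\psi=e^{i\tau e\cdot z-is\tau^2}v_t+O_t(1/\tau)$ in $L^2$. Moreover, $(1-P_c)\psi\to0$ in $L^2$. Indeed, $\psi\to0$ weakly with fixed support, and $1-P_c$ is locally compact because it maps $L^2$ to $\cH^2$. Dominated convergence and a change of variables now give
\[
\int_\HH v(x)\overline{b(z)}\int_\R V(x\cdot(2te,0))\,dt\,dx=0 .
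\]
Since $v$ and $b$ are arbitrary,
\begin{equation}\label{eq:xray}
\int_\R V\big(z+te,u+\tfrac t2[z,e]\big)\,dt=0\quad\text{for all }z,u,e .
\end{equation}
If $V\neq0$, there is a least $m\ge0$ for which $V_m(z)=\int u^mV(z,u)\,du$ does not vanish identically. Multiplying \eqref{eq:xray} by $u^m$ and integrating in $u$, we find that $V_m$ has integral zero over every line in $\R^{2n}$. Hence $\hat V_m$ vanishes on every hyperplane through the origin. So $V_m=0$, a contradiction.
\end{proof}

It remains to prove the two propositions.

\begin{proof}[Proof of Proposition \ref{prop:bilinear}]
Let $\norm f_p=\norm g_{p'}=1$, and fix $\beta$ with $2(Q+1)\theta<\beta<1$.

\smallskip
(1) \textit{The smoothing part.} Let $\tilde w=1$ near $\supp w$. Since $\cH^{N-2}\subseteq L^\infty$,
\[
\norm{\cO f(s)}_{\cH^{-N}}+\norm{\partial_s\cO f(s)}_{\cH^{-N}}\lesssim\norm{\tilde we^{-isL}f}_p .
\]
The Sobolev embedding on unit time intervals and Proposition \ref{prop:global}~(3) show that $\cO f$ has norm $O(1)$ in $\cX_p(\cH^{-N})$. So $\cS_2\cO f$ has norm $O(1)$ in $\cX_p(\cH^\theta)$. By Proposition \ref{prop:global}~(1), $|\ip{\cS_2\cO f,\cO g}|\lesssim1$.

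\smallskip
(2) \textit{Splitting the levels.} We decompose
\[
\ip{\cS_1\cO f,\cO g}=\ip{\cS_1\cO f,\cO\Pi_1^\lo g}+\ip{\cS_1\cO\Pi^\hi_\beta f,\cO\Pi_1^\hi g}+\ip{\cS_1\cO\Pi^\lo_\beta f,\cO\Pi_1^\hi g}.
\]
The first term is $O(1)$ by Proposition \ref{prop:global}~(2) and (3) and the $L^p$-bound for $\cS_1$. The second is $O(1)$ by Proposition \ref{prop:global}~(1) and the bound for $\cS_1$ on $\cX_p(\cH^\theta)$.

\smallskip
(3) \textit{Interaction of low and high levels.} The third term is the sum of
\[
I=\ip{\cS_1\cO\Pi_{\mu,K}f,\cO\Pi_{\mu',K'}g}
\]
over $K<\mu^\beta$ and $K'\ge\mu'$. Here $\mu>1$, $\lambda\ge\mu^{2-\beta}$ and $\lambda'=\mu'^2/K'\le\mu'$. We apply Proposition \ref{prop:amalgam} once with the dual pair $\cH^\gamma,\cH^{-\gamma}$ and once with the pair $\cV^{-\gamma},\cV^\gamma$. For every $\gamma>0$, this gives
\[
|I|\lesssim_\gamma\alpha_p(\mu,K)\,\alpha_{p'}(\mu',K')\min\Big\{\frac{\mu}{\ip{\mu'}},\frac{\ip{\mu'}}{\mu^{2-\beta}}\Big\}^\gamma .
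\]
Compare $\ip{\mu'}$ with $\mu^{(3-\beta)/2}$. Since $\beta<1$, the minimum is at most $\max\{\mu,\ip{\mu'}\}^{-c}$ for some $c>0$. Moreover, $\alpha_p(\mu,K)\lesssim\mu$. For large $\gamma$, we obtain
\[
|I|\lesssim\mu^{-1}\ip{\mu'}^{-\theta}\alpha_{p'}(\mu',K').
\]
This is summable over the indicated range by Proposition \ref{prop:global}~(1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transparent}]
Let $p=p_n$. Consider $f=\phi_0(L)P_{\kappa_0}f_0$, where $\kappa_0\in\Sigma$, $\phi_0\in C_c^\infty(0,\infty)$ and $f_0\in C_c^\infty(\HH)$. Such functions lie in $L^p$ and span a dense subspace of $L^2$. The left-hand side of \eqref{eq:transparent} is continuous in $\psi\in L^2$, and $W_-$ maps onto the range of $P_c$. It therefore suffices to prove \eqref{eq:transparent} for $\psi=W_-f$. Put $g=Sf$.

\smallskip
(1) \textit{Separation of the outgoing levels.} We claim that
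\begin{equation}\label{eq:levels}
\sum_{\kappa\in\Sigma}\norm{P_\kappa g}_p^p<\infty .
\end{equation}
By the intertwining property and completeness, we have in $L^2$
\begin{align*}
W_-e^{-isL}f-e^{-isL}g&\to0\quad\text{as }s\to+\infty,\\
W_+^*e^{-isL}f-e^{-isL}g&\to0\quad\text{as }s\to-\infty .
\end{align*}
By \eqref{eq:transport}, $\norm{e^{-isL}f}_p=\norm f_p$. In either case of the hypothesis, $e^{-isL}g$ is thus the sum of a term that is bounded in $L^p$ and a term that tends to zero in $L^2$.

Fix a compact set $C\subseteq\HH$ and finitely many levels $\kappa$. For large $|s|$, the translates $C_{\kappa,s}=C+(0,\kappa s)$ are pairwise disjoint. By \eqref{eq:transport} and the $L^2$-convergence of $g=\sum P_{\kappa'}g$, the function $e^{-isL}(g-P_\kappa g)$ tends to zero in $L^2(C_{\kappa,s})$, and hence in $L^p(C_{\kappa,s})$. It follows that $\sum_\kappa\norm{P_\kappa g}_{L^p(C)}^p\lesssim\norm f_p^p$, uniformly in $C$ and in the finite set of levels. This proves \eqref{eq:levels}.

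The $L$-spectrum of $g$ lies in $\supp\phi_0$. Hence \eqref{eq:S} and Lemma \ref{lem:kato} also give
\begin{equation}\label{eq:levels-L2}
\norm{P^Kg}_2\lesssim K^{-1/2}\quad\text{for }K>|\kappa_0| .
\end{equation}

\smallskip
(2) \textit{Test functions at high levels.} Choose $\phi_1\in C_c^\infty(0,\infty)$ with $\phi_1(-\Delta)\varphi_0=\varphi_0$, and a Schwartz function $\varphi$ on $\HH$ with $\int\varphi\,du=\varphi_0$. Take $\eta\in C_c^\infty(1,2)$ whose inverse Fourier transform satisfies $\check\eta(0)=1$, and let
\[
h_K=K\eta(KT)\phi_1(L)\varphi .
\]
The operator $K\eta(KT)$ is convolution in $u$ with $\check\eta(\cdot/K)$. Therefore $\norm{h_K}_2\lesssim K^{1/2}$ and, as $K\to\infty$,
\[
e^{-isL}h_K\to\int_\R e^{-isL}\phi_1(L)\varphi\,du=e^{is\Delta}\varphi_0
\]
locally uniformly on $\R\times\HH$. Only levels $\kappa\sim K$ occur in $h_K$, so $\cO h_K$ is bounded in $L^2(\R\times\HH)$ by Lemma \ref{lem:kato}. It thus converges weakly to $we^{is\Delta}\varphi_0$. Since $\ip{f,h_K}=0$ for large $K$, \eqref{eq:S} yields
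\begin{equation}\label{eq:limit}
\lim_{K\to\infty}\ip{g,h_K}=-i\int_\R\ip{Ve^{-isH}W_-f,e^{is\Delta}\varphi_0}\,ds .
\end{equation}

\smallskip
(3) \textit{The limit vanishes.} Let $\Phi_\kappa$ be the kernel of $\phi_1(L)P_\kappa$, and let $0<\varepsilon<1$. We split $\Phi_\kappa=\Phi'_\kappa+\Phi''_\kappa$, where $\Phi_\kappa''$ is the restriction of $\Phi_\kappa$ to $\{|z|\le\varepsilon\kappa\}$. For $\kappa\sim K$, Proposition \ref{prop:level} gives
\[
\norm{\Phi_\kappa''}_2\lesssim\varepsilon^{1/2}K^{-1},\qquad\norm{\Phi'_\kappa}_2\lesssim K^{-1},\qquad\norm{\Phi_\kappa'}_\infty\lesssim_\varepsilon K^{-n-2}.
\]
Since $1-2/p'=1/(2n+3)$, Hölder's inequality yields $\norm{\Phi_\kappa'}_{p'}\lesssim_\varepsilon K^{-1-1/p'}$. By Young's inequality, $P_\kappa h_K=K\eta(KT)(\varphi*\Phi_\kappa)$ is thus the sum of a function of norm $O_\varepsilon(K^{-1/p'})$ in $L^{p'}$ and a function of norm $O(\varepsilon^{1/2})$ in $L^2$. Consequently,
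\begin{align*}
|\ip{g,h_K}|&\le\sum_{\kappa\sim K}|\ip{P_\kappa g,P_\kappa h_K}|\\
&\le C_\varepsilon\Big(\sum_{\kappa\sim K}\norm{P_\kappa g}_p^p\Big)^{1/p}+C\varepsilon^{1/2}K^{1/2}\Big(\sum_{\kappa\sim K}\norm{P_\kappa g}_2^2\Big)^{1/2}.
\end{align*}
As $K\to\infty$, the first term tends to zero by \eqref{eq:levels}, and the second is $O(\varepsilon^{1/2})$ by \eqref{eq:levels-L2}. Since $\varepsilon$ is arbitrary, the limit in \eqref{eq:limit} is zero.
\end{proof}

\end{document}
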